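\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\htt}{ht}

\title{Coefficients of Wronskian Hermite polynomials\\ from the Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonneux, Dunning and Stevens showed that a Wronskian Hermite polynomial vanishes at the origin to an order equal to the size of the core of its partition, and they expressed all its coefficients through hook lengths. We give a short proof that uses only the multilinearity of the Wronskian and the antisymmetry of the Vandermonde determinant. Each coefficient is obtained by applying a power of one difference operator to that determinant. The same formula gives their expression in terms of characters, the polynomial dependence on the core and the asymptotic behaviour for a fixed quotient. All proofs hold for $p$-cores and $p$-quotients with arbitrary $p$.
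\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an integer $p\geq1$, write $D=d/dx$, and let
\begin{equation}\label{eq:qn}
 q_n(x)=\sum_{j\geq0}\frac{(-1)^j}{p^j\,j!}\,D^{pj}x^n ,\qquad n\geq 0 .
\end{equation}
These polynomials have exponential generating function $\exp(zx-z^p/p)$, so for $p=2$ they are the monic \textbf{Hermite polynomials} $\He_n$. A \textbf{partition} $\lambda=(\lambda_1\geq\dots\geq\lambda_\ell\geq0)$ has \textbf{degree vector} $n=(n_1,\dots,n_\ell)$ with $n_i=\lambda_i+\ell-i$, and we put
\begin{equation}\label{eq:qlambda}
 q_\lambda=\frac{\Wr[q_{n_1},\dots,q_{n_\ell}]}{\Delta(n)},
 \qquad \Delta(s)=\prod_{i<j}(s_j-s_i).
\end{equation}
The case $p=2$ is the \textbf{Wronskian Hermite polynomial} $\He_\lambda$. It occurs in the study of monodromy-free potentials~\cite{Oblomkov}, exceptional orthogonal polynomials~\cite{GGM} and the fourth Painlev\'e equation~\cite{Clarkson}.

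Felder, Hemery and Veselov~\cite{FHV} stated a formula for the multiplicity of the origin as a zero of $\He_\lambda$. It was proved by Bonneux, Dunning and Stevens~\cite{BDS}, whose main theorem is the factorization
\[
 \He_\lambda(x)=x^{|\bar\lambda|}R_\lambda(x^2),\qquad R_\lambda(0)\neq0,
\]
where $\bar\lambda$ is the $2$-core of $\lambda$, together with hook length formulas for $R_\lambda(0)$ and for the other coefficients of the \textbf{remainder polynomial} $R_\lambda$. Their proof is an induction that rests on the recurrence relation of~\cite{BS} and on a separate evaluation for staircase partitions. The other coefficients take a second induction. To show that these depend polynomially on the core, they combine the integrality theorem of~\cite{BHSS} with a long analysis of odd hooks. Bonneux~\cite{Bonneux} extended the resulting asymptotics to all $p$.

Two other routes are available. One can identify $q_\lambda$ with a specialized Schur function~\cite[Theorem~4.1]{BHSS}, expand it in power sums and apply the Murnaghan--Nakayama rule. Wu and Zhang~\cite{WZ} use Schur functions and cores to treat the zero at the origin when the degrees form an arithmetic progression. For $p=2$ one can instead pass to Laguerre Wronskians, for which Masoero and Ruzza~\cite{MR} obtain the constant term and the polynomial dependence on the parameter.

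Here we simply substitute \eqref{eq:qn} into \eqref{eq:qlambda}. The $j$th coefficient is then a multiple of $(T^j\Delta)(n)$ for an explicit difference operator $T$, and the terms that survive are the ways of removing $j$ border strips from $\lambda$. The factorization follows because one runs out of strips at the core. No recurrence relation, symmetric functions, characters or Laguerre polynomials enter this argument.

The two steps have classical origins. The first is the evolution of a polynomial tau function under a flow of the KP hierarchy~\cite{Sato}. The second is the cancellation in the alternant proof of the Murnaghan--Nakayama rule~\cite[I.3, Ex.~11]{Macdonald}. The expression $T\Delta/\Delta$ is that of Frobenius' formula for a character on a cycle~\cite[I.7, Ex.~7]{Macdonald}, and for $p=2$ it appears in~\cite[Section~4.4]{BDS} for the subleading coefficient. Our contribution is to apply all powers of $T$ directly to the Wronskian, and to let the roots of the weight in $T$ record the core.

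Section~\ref{sec:prelim} recalls the combinatorial notions. Theorems~\ref{thm:fact}--\ref{thm:asym} below specialize at $p=2$ to the theorems with the same numbers in~\cite{BDS}, and the first three also contain Theorems~6--8 of that paper.
\begin{description}
 \item[Section~\ref{sec:fact}.] The expansion in Proposition~\ref{prop:main} and the factorization in Theorem~\ref{thm:fact}.
 \item[Section~\ref{sec:coeff}.] The coefficients through characters (Theorem~\ref{thm:char}), through hook lengths (Theorem~\ref{thm:hook}), and as polynomials in the core (Theorem~\ref{thm:poly}).
 \item[Section~\ref{sec:asym}.] The limit for a fixed quotient in Theorem~\ref{thm:asym}, which includes the result of~\cite{Bonneux}.
\end{description}

\section{Preliminaries}\label{sec:prelim}

This section contains textbook material; see \cite[I.1, Ex.~1 and~8]{Macdonald} or \cite[Section~2.7]{JK}.

\subsection{Partitions and Maya diagrams}

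We allow zero parts, and we keep $\ell$ fixed when boxes are removed from a partition. The \textbf{Maya diagram} of $\lambda$ has a dot at each of $n_1,\dots,n_\ell$, and the other non-negative positions are empty. It relates to the Young diagram as follows.
\begin{itemize}
 \item[(A)] The \textbf{hook lengths} of $\lambda$ are the distances from the dots to the empty positions on their left.
 \item[(B)] Removing a \textbf{border strip} of size $p$ (a domino if $p=2$) amounts to moving a dot $p$ steps to the left, onto an empty position. The \textbf{height} of the strip, its number of rows minus one, is the number of dots that are passed.
\end{itemize}
Let $H(\lambda)$ be the product of the hook lengths, and $F_\lambda$ the number of ways to reach $\emptyset$ from $\lambda$ by removing one box at a time. Then
\begin{equation}\label{eq:H}
 H(\lambda)=\frac{n_1!\cdots n_\ell!}{|\Delta(n)|},\qquad\qquad F_\lambda=\frac{|\lambda|!}{H(\lambda)} .
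\end{equation}
The first identity restates (A). The second is the hook length formula, which we also recover in Remark~\ref{rem:p1}.

\subsection{$p$-quotients and $p$-cores}

For $t=0,\dots,p-1$, the integers $m$ with a dot at $t+pm$ form the degree vector of a partition $\mu^t$. The tuple $\mu=(\mu^0,\dots,\mu^{p-1})$ is the \textbf{quotient} of $\lambda$, and $|\mu|=\sum_t|\mu^t|$. The order of its components plays no role before Section~\ref{sec:poly}.

By (B), removing a border strip of size $p$ from $\lambda$ is the same as removing a box from one component of $\mu$. We write $\tilde\mu<_j\mu$ if $\tilde\mu$ arises from $\mu$ by $j$ such removals, and $\tilde\lambda$ for the corresponding partition. The number of removal sequences from $\mu$ to $\tilde\mu$ is $F_{\mu/\tilde\mu}$, and $F_\mu:=F_{\mu/\emptyset}$. Every maximal sequence has $|\mu|$ steps and ends at the same partition, the \textbf{core} $\bar\lambda$. Thus $|\lambda|=|\bar\lambda|+p|\mu|$.

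Let $\htt_p(\lambda/\tilde\lambda)$ be the sum of the heights along a removal sequence. Its parity does not depend on the sequence. Indeed, dots in the same class modulo $p$ never pass each other, so $\tilde\lambda$ determines where each dot ends. It therefore determines the resulting permutation of the dots, whose sign is $(-1)^{\htt_p(\lambda/\tilde\lambda)}$.

Finally, let $H^*(\lambda)$ be the product of the hook lengths not divisible by $p$. By (A), the other hook lengths are $p$ times those of $\mu^0,\dots,\mu^{p-1}$. Interleaving removal sequences of the components gives $F_\mu=|\mu|!\prod_tF_{\mu^t}/|\mu^t|!=|\mu|!/\prod_t H(\mu^t)$, and so
\begin{equation}\label{eq:split}
 F_\mu\,H(\lambda)=p^{|\mu|}\,|\mu|!\,H^*(\lambda).
\end{equation}

\section{Factorization of Wronskian Hermite polynomials}\label{sec:fact}

\begin{theorem}\label{thm:fact}
Let $\lambda$ have core $\bar\lambda$ and quotient $\mu$. Then $q_\lambda(x)=x^{|\bar\lambda|}R_\lambda(x^p)$, where $R_\lambda$ is a monic polynomial of degree $|\mu|$ and
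\[
 R_\lambda(0)=(-1)^{\htt_p(\lambda/\bar\lambda)+|\mu|}\,\frac{H^*(\lambda)}{H(\bar\lambda)}\neq0 .
\]
\end{theorem}

To prove this we compute all coefficients at once. Let $w(y)=y(y-1)\cdots(y-p+1)$, so that $D^px^y=w(y)\,x^{y-p}$. On polynomials $f$ in $s=(s_1,\dots,s_\ell)$ we define
\begin{equation}\label{eq:T}
 (T_if)(s)=w(s_i)\,f(s-pe_i),\qquad\qquad T=T_1+\dots+T_\ell,
\end{equation}
where $e_i$ is the $i$th unit vector.

\begin{proposition}\label{prop:main}
We have $q_\lambda(x)=\sum_{j\geq0}r_{\lambda,j}\,x^{|\lambda|-pj}$, with
\begin{align}
 r_{\lambda,j}&=\frac{(-1)^j}{p^j\,j!}\,\frac{(T^j\Delta)(n)}{\Delta(n)}\label{eq:operator}\\
 &=\frac{(-1)^j}{p^j\,j!}\sum_{\tilde\mu<_j\mu}(-1)^{\htt_p(\lambda/\tilde\lambda)}\,F_{\mu/\tilde\mu}\,\frac{H(\lambda)}{H(\tilde\lambda)}.\label{eq:paths}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1.} For all integers $s_1,\dots,s_\ell$, the Vandermonde formula gives
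\[
 \Wr[x^{s_1},\dots,x^{s_\ell}]=\Delta(s)\,x^{s_1+\dots+s_\ell-\binom\ell2}.
\]
Since $D^px^y=w(y)x^{y-p}$, it follows that
\[
 \Wr[D^{pj_1}x^{n_1},\dots,D^{pj_\ell}x^{n_\ell}]
 =(T_1^{j_1}\cdots T_\ell^{j_\ell}\Delta)(n)\;x^{|\lambda|-p(j_1+\dots+j_\ell)}.
\]
Now insert \eqref{eq:qn} into \eqref{eq:qlambda} and expand by multilinearity. The $T_i$ commute, so the sum of $\prod_iT_i^{j_i}/j_i!$ over $j_1+\dots+j_\ell=j$ is $T^j/j!$. This proves \eqref{eq:operator}.

\textbf{Step 2.} For an antisymmetric polynomial $f$, put $f[\lambda]=f(n)/(n_1!\cdots n_\ell!)$. The term $(T_if)(n)=w(n_i)f(n-pe_i)$ is zero if $n_i<p$, because of $w$. It is also zero if $n_i-p$ carries a dot, by antisymmetry. In every other case, moving the $i$th dot removes a border strip and leaves a partition $\tilde\lambda$. Then $w(n_i)=n_i!/(n_i-p)!$, and sorting $n-pe_i$ takes one transposition for each dot passed. Hence
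\[
 (Tf)[\lambda]=\sum_{\tilde\mu<_1\mu}(-1)^{\htt_p(\lambda/\tilde\lambda)}f[\tilde\lambda].
\]
As $T$ commutes with permutations of the variables, $Tf$ is again antisymmetric, and we may iterate:
\[
 (T^j\Delta)[\lambda]=\sum_{\tilde\mu<_j\mu}(-1)^{\htt_p(\lambda/\tilde\lambda)}F_{\mu/\tilde\mu}\,\Delta[\tilde\lambda].
\]
By \eqref{eq:H} we have $\Delta[\lambda]=(-1)^{\binom\ell2}/H(\lambda)$, and likewise for $\tilde\lambda$. Dividing by $\Delta[\lambda]$ gives \eqref{eq:paths}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
The sum in \eqref{eq:paths} is empty for $j>|\mu|$, and $r_{\lambda,0}=1$. Since $|\lambda|=|\bar\lambda|+p|\mu|$, the factorization holds with $R_\lambda(x)=\sum_{j=0}^{|\mu|}r_{\lambda,j}x^{|\mu|-j}$. For $j=|\mu|$ the sum has the single term $\tilde\lambda=\bar\lambda$, and \eqref{eq:split} turns it into the stated value of $R_\lambda(0)$.
\end{proof}

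\begin{example}
Take $p=2$ and $\lambda=(4,2^2,1)$, an example from~\cite{BDS}. Here $n=(7,4,3,1)$ and $H(\lambda)=1680$. Only the moves $7\to5$ and $4\to2$ are possible, and they give $(2^3,1)$ and $(4,1^3)$, with hook products $360$ and $252$. Next come $(2,1^3)$ and $(4,1)$, both with hook product $30$, and then the core $(2,1)$. By \eqref{eq:paths},
\[
 \He_\lambda(x)=x^9-\frac{1680}{2}\Big(\frac1{360}-\frac1{252}\Big)x^7
 +\frac{1680}{8}\Big(-\frac2{30}+\frac1{30}\Big)x^5-\frac{1680}{48}\cdot\frac33\,x^3,
\]
which is $x^3(x^6+x^4-7x^2-35)$.
\end{example}

\begin{remark}\label{rem:p1}
Formula \eqref{eq:paths} shows that $q_\lambda$ does not depend on $\ell$. For $p=1$ we have $q_n=(x-1)^n$, hence $q_\lambda=(x-1)^{|\lambda|}$ by the Vandermonde formula. In that case \eqref{eq:paths} with $j=|\lambda|$ reads $F_\lambda H(\lambda)=|\lambda|!$. The proof of Proposition~\ref{prop:main} did not use this identity, so even the hook length formula need not be assumed.
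\end{remark}

\section{Coefficients of Wronskian Hermite polynomials}\label{sec:coeff}

\subsection{Coefficients in terms of characters}

Let $a_p(\lambda,j)$ be the value of the irreducible character of $S_{|\lambda|}$ labelled by $\lambda$ on the cycle type $(p^j,1^{|\lambda|-pj})$. For this cycle type the Murnaghan--Nakayama rule \cite[I.7, Ex.~5]{Macdonald} states that
\[
 a_p(\lambda,j)=\sum_{\tilde\mu<_j\mu}(-1)^{\htt_p(\lambda/\tilde\lambda)}F_{\mu/\tilde\mu}\,F_{\tilde\lambda}.
\]
We use the rule only in this subsection, to recognize the sum as a character value.

\begin{theorem}\label{thm:char}
Every partition $\lambda$ satisfies
\[
 F_\lambda\,q_\lambda(x)=\sum_{j=0}^{\lfloor|\lambda|/p\rfloor}(-1)^j\,
 \frac{|\lambda|!}{p^j\,j!\,(|\lambda|-pj)!}\;a_p(\lambda,j)\,x^{|\lambda|-pj}.
\]
\end{theorem}

\begin{proof}
Multiply \eqref{eq:paths} by $F_\lambda$, and use $F_\lambda H(\lambda)=|\lambda|!$ and $1/H(\tilde\lambda)=F_{\tilde\lambda}/(|\lambda|-pj)!$.
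\end{proof}

\subsection{Coefficients in terms of hook lengths}

\begin{theorem}\label{thm:hook}
For $0\leq j\leq|\mu|$, the coefficient of $x^{|\mu|-j}$ in $R_\lambda$ is
\[
 r_{\lambda,j}=(-1)^j\binom{|\mu|}{j}\sum_{\tilde\mu<_j\mu}(-1)^{\htt_p(\lambda/\tilde\lambda)}\,
 \frac{F_{\tilde\mu}\,F_{\mu/\tilde\mu}}{F_\mu}\,\frac{H^*(\lambda)}{H^*(\tilde\lambda)}.
\]
\end{theorem}

\begin{proof}
Apply \eqref{eq:split} to $\lambda$ and to $\tilde\lambda$ to get
\[
 \frac{1}{p^j\,j!}\,\frac{H(\lambda)}{H(\tilde\lambda)}
 =\binom{|\mu|}{j}\frac{F_{\tilde\mu}}{F_\mu}\,\frac{H^*(\lambda)}{H^*(\tilde\lambda)},
\]
and substitute this in \eqref{eq:paths}.
\end{proof}

\subsection{Coefficients as polynomials in the core}\label{sec:poly}

We now fix the quotient $\mu$ and vary the core. Choose $L$ at least as large as the length of every $\mu^t$, and let $m^t=(m^t_1,\dots,m^t_L)$ be the degree vector of $\mu^t$. For $k=(k_0,\dots,k_{p-1})\in\mathbb Z_{\geq0}^p$ put $c_t=t+pk_t$, and let $\lambda(k)$ be the partition whose dots in the class $t$ modulo $p$ are
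\begin{equation}\label{eq:dots}
 t,\ t+p,\ \dots,\ c_t-p\qquad\text{and}\qquad c_t+pm^t_1,\ \dots,\ c_t+pm^t_L .
\end{equation}
The first list is empty if $k_t=0$. Adding $(1,\dots,1)$ to $k$ only appends $p$ zero parts, so this defines $\lambda(k)$ for all $k\in\mathbb Z^p$. The vectors $k$ with sum zero are the characteristic vectors used in~\cite{Bonneux} to label the cores. For $p=2$ and $\kappa\geq0$, the partition $\lambda(0,\kappa)$ has core $(\kappa,\dots,2,1)$ and is called $\Phi(\mu^0,\mu^1,\kappa)$ in~\cite{BDS}. We set
\[
 \beta_t(c)=\prod_{u\neq t}(c_t-c_u),\qquad t=0,\dots,p-1 .
\]

\begin{theorem}\label{thm:poly}
For $0\leq j\leq|\mu|$ there is a polynomial $Q_j$ of total degree at most $(p-1)j$ such that $r_{\lambda(k),j}=Q_j(c)$ for all $k\in\mathbb Z^p$. Its homogeneous part of degree $(p-1)j$ is the coefficient of $x^{|\mu|-j}$ in $\prod_t(x-\beta_t(c))^{|\mu^t|}$.
\end{theorem}

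In particular, for $p=2$ the coefficient $r_{\lambda(0,\kappa),j}=Q_j(0,2\kappa+1)$ is a polynomial in $\kappa$ of degree at most $j$.

For the proof, we treat $c$ as a vector of variables. Let $T_c$ be the operator \eqref{eq:T} with $w$ replaced by $w_c(y)=\prod_t(y-c_t)$. For any number of variables $s$, put
\[
 \rho_j(s;c)=\frac{(-1)^j}{p^j\,j!}\,\frac{(T_c^j\Delta)(s)}{\Delta(s)}.
\]
The numerator is antisymmetric in $s$. Hence $\rho_j$ is a polynomial in $s$ and $c$, and it is symmetric in $s$. This is the familiar reason why normalized characters are polynomial functions of a partition~\cite{KO}. The next lemma trades a dot for a shift of $c$. It is an analogue of the shifts of Maya diagrams for Laguerre Wronskians~\cite{BK,MR}.

\begin{lemma}\label{lem:delete}
For every $t$ we have $\rho_j(s_1,\dots,s_\ell,c_t;\,c)=\rho_j(s_1,\dots,s_\ell;\,c+pe_t)$.
\end{lemma}

\begin{proof}
Write $\Delta(s,c_t)=P(s)\Delta(s)$ with $P(s)=\prod_i(c_t-s_i)$. Since $w_c(c_t)=0$, the last variable is never shifted, so $(T_c^j\Delta)(s,c_t)=(T_c^j(P\Delta))(s)$. The identity
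\[
 w_c(y)\,(c_t-y+p)=(c_t-y)\,w_{c+pe_t}(y)
\]
says that $T_c(Pf)=P\,T_{c+pe_t}f$ for all $f$. Apply this $j$ times and cancel $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
\textbf{Polynomiality.} By \eqref{eq:operator}, $r_{\lambda(k),j}=\rho_j(n;0,1,\dots,p-1)$. For $k\in\mathbb Z^p_{\geq0}$, use Lemma~\ref{lem:delete} to delete the dots $t,t+p,\dots,c_t-p$ of \eqref{eq:dots} one after another, in each class. This leaves
\[
 r_{\lambda(k),j}=Q_j(c):=\rho_j\big((c_t+pm^t_i)_{t,i};\,c\big),
\]
which is a polynomial in $c$. It does not change when a constant is added to all $c_t$, so the identity holds for all $k\in\mathbb Z^p$.

\textbf{Degree and leading part.} Fix $c$ with distinct real entries. We evaluate $Q_j(Nc)$ as $N\to\infty$, in the coordinates $y$ given by $s^t_i=Nc_t+py^t_i$. The shifts in $T_{Nc}$ become $y^t_i\mapsto y^t_i-1$, and for fixed $y$,
\[
 \frac{w_{Nc}(s^t_i)}{p\,N^{p-1}}\to\beta_t(c)\,y^t_i,
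 \qquad\qquad
 \frac{\Delta(s)}{\Delta(s)|_{y=m}}\to\prod_t\frac{\Delta(y^t)}{\Delta(m^t)}.
\]
The second limit holds because each difference between two classes is $N(c_u-c_t)+O(1)$. Now $T^j_{Nc}\Delta$ is a fixed finite sum of products of $j$ weights and one value of $\Delta$. So in the limit, $T_{Nc}/(pN^{p-1})$ may be replaced by $\sum_t\beta_t(c)U_t$, where $U_t$ is the operator \eqref{eq:T} for $p=1$ acting on the variables $y^t$. The $U_t$ commute, and therefore
\begin{align*}
 \lim_{N\to\infty}\frac{Q_j(Nc)}{N^{(p-1)j}}
 &=\sum_{j_0+\dots+j_{p-1}=j}\ \prod_t\frac{(-\beta_t(c))^{j_t}}{j_t!}\,\frac{(U_t^{j_t}\Delta)(m^t)}{\Delta(m^t)}\\
 &=\sum_{j_0+\dots+j_{p-1}=j}\ \prod_t\binom{|\mu^t|}{j_t}(-\beta_t(c))^{j_t}.
\end{align*}
The last step is \eqref{eq:operator} for $p=1$, where $q_{\mu^t}=(x-1)^{|\mu^t|}$. The result is the stated coefficient. Since the limit is finite for a dense set of $c$, the polynomial $Q_j$ has degree at most $(p-1)j$, and the limit is its homogeneous part of that degree.
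\end{proof}

\section{Asymptotic behaviour for a fixed quotient}\label{sec:asym}

\begin{theorem}\label{thm:asym}
Fix $\mu$ and $a\in\mathbb R^p$, and let $k=k(\kappa)\in\mathbb Z^p$ satisfy $k=\kappa a+o(\kappa)$ as $\kappa\to\infty$. Then
\[
 \lim_{\kappa\to\infty}\frac{R_{\lambda(k)}\big((p\kappa)^{p-1}x\big)}{(p\kappa)^{(p-1)|\mu|}}
 =\prod_{t=0}^{p-1}\big(x-\beta_t(a)\big)^{|\mu^t|},
\]
uniformly on compact subsets of $\mathbb C$. If $k=\kappa a+O(1)$, the error is $O(\kappa^{-1})$.
\end{theorem}

For $p=2$ and $k=(0,\kappa)$ the limit is $(x+1)^{|\mu^0|}(x-1)^{|\mu^1|}$, as in~\cite[Theorem~5]{BDS}. The limit for general $p$ is due to Bonneux~\cite[Theorem~3.1]{Bonneux}.

\begin{proof}
The coefficient of $x^{|\mu|-j}$ in the rescaled polynomial is $Q_j(c)/(p\kappa)^{(p-1)j}$. By Theorem~\ref{thm:poly}, it differs by $O(\kappa^{-1})$ from the coefficient of $x^{|\mu|-j}$ in $\prod_t\big(x-\beta_t(c/(p\kappa))\big)^{|\mu^t|}$. Finally $c/(p\kappa)\to a$, with error $O(\kappa^{-1})$ if $k=\kappa a+O(1)$.
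\end{proof}

\section{Conclusion and further research}

All eight theorems of~\cite{BDS} follow from the formula \eqref{eq:operator}. Evaluating it at a degree vector gives the factorization and both coefficient formulas. Reading it as a polynomial identity gives the dependence on the core and the asymptotics. We have not revisited the propositions of~\cite{BDS} on contents and Laguerre polynomials, or its corollaries on the integrality of hook ratios.

The conclusion of~\cite{BDS} asks how the dependence on the core should be described for $p\geq3$, and Theorem~\ref{thm:poly} gives such a description. It implies that for a fixed quotient the discriminant of $R_{\lambda(k)}$ is a polynomial in $k$. For $p=2$, Veselov's conjecture on the simplicity of the non-zero roots~\cite{FHV} says that this polynomial has no integer zeros. Our argument does not decide this, and the analogous statement fails for $p=3$ by the examples in~\cite{WZ}.

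\end{document}
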